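\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\Wout}{W^{\rm out}}

\begin{document}
\title{Asymptotically exact spin polarization of vacuum pair production in the tunneling regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin asymmetry of electron-positron pairs produced by a homogeneous three-component electric pulse is derived in closed form, for any spin axis, in the limit where the frequency $\Omega$ is small compared with $\sqrt{eE}$.
The field may be supercritical.
The asymmetry lies one order beyond the locally constant field approximation, and it is obtained from the quantum kinetic equations with all error terms controlled.
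For a slowly varying planar field with polar angle $\theta$, the excess density of spin-up over spin-down particles is $(m/8\pi^2)\oint eE\,\exp(-\pi m^2/eE)\,d\theta$, which depends only on the loop traced by the field.
For a nonplanar field, each contribution is turned by an explicit Thomas rotation.
For a circularly polarized Gaussian pulse of generic duration and fixed frequency, the ratio of the spin asymmetry degree to the Keldysh parameter tends to $(\pi/\sqrt2)[1+c_\sigma\Omega/(2\pi m)]$ as the field strength grows, with an explicit $c_\sigma>0$.
This fixes the exponent of a recent empirical law at one, and shows that its limiting coefficient is too small by a factor greater than $\sqrt2$.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:one}
A strong electric field creates electron-positron pairs from the vacuum \cite{Sauter,Schwinger}.
When the field varies slowly, the yield follows from the constant-field spectrum \cite{Nikishov} through the locally constant field approximation (LCFA) \cite{LCFA}.
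A constant electric field populates both spin states equally, so the LCFA gives no information on polarization.
Spin effects are usually computed by solving the Dirac-Heisenberg-Wigner (DHW) equations \cite{BGR} or the equivalent quantum kinetic equations (QKEs) \cite{AKK} numerically.

Strobel and Xue \cite{SX} and Blinne and Strobel \cite{BS} found two unequally populated sectors in a rotating field.
Huang and Taya \cite{HT} studied the spin dependence caused by a weak transverse field, and Aleksandrov and Kudlis \cite{AK} showed that opposite helicities go into opposite half-spaces.
Jiang, Li, and Li \cite{JLL} expressed the distribution for an arbitrary spin axis through the DHW functions.
For a circularly polarized pulse, they fitted the computed spin asymmetry degree by
\begin{equation}\label{eq:fit}
\kappa_N=\tanh(\pi\zeta^{\alpha}/2),
\end{equation}
where $\zeta=m\Omega/(eE)$ is the Keldysh parameter, and obtained $\alpha=0.9930$ and $1.0878$ for two frequencies.
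Later numerical work covers chirped elliptic pulses \cite{Xu} and helicity spectra \cite{Baksheev,Jangir}.
Baksheev \textit{et al.} \cite{Baksheev} observed that the helicity ratio depends mainly on the polar angle.

The closest analytic result is due to Takayoshi, Wu, and Oka \cite{TWO}, who built on the geometric amplitude factor of Berry \cite{Berry} and of Joye, Kunz, and Pfister \cite{JKP}.
They expanded the Hamiltonian to second order around one avoided crossing and removed its twist by a rotation.
For two-dimensional massive fermions in a uniformly rotating field, this approximation gives the ratio $\exp(\pi\zeta)$ between the two valleys.
They also treated massless fermions in three dimensions, and Suzuki \cite{Suzuki} studied tunneling spin currents in degenerate bands.
The ratio $\exp(\pi\zeta)$ suggests Eq.~(\ref{eq:fit}) with $\alpha=1$, but it does not determine the spin left by a pulse.
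The rest-frame spin precesses after creation, the field need not be planar, and interference between repeated crossings is, before cancellations, as large as the whole effect.

This paper takes all three points into account and has three results.
First, the polarization vector is found in closed form for three-component fields, both at fixed momentum and after integration (Theorem~\ref{th:one}).
Second, for planar fields a sharper formula is proved, which remains valid as $E\to\infty$ at fixed frequency (Theorem~\ref{th:two}).
Third, these formulas give the true small-$\zeta$ behavior of $\kappa_N$ for the pulse of Ref.~\cite{JLL}.
No numerical solution is used.

Section~\ref{sec:two} rewrites the QKEs as a rotation in five dimensions.
Section~\ref{sec:three} states and proves the two theorems.
Section~\ref{sec:four} applies them to the circularly polarized pulse, and Sec.~\ref{sec:five} concludes.
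We set $\hbar=c=1$. The letters $c$ and $C$ denote positive constants.

\section{QUANTUM KINETIC EQUATIONS AND THEIR FIVE-COMPONENT FORM}
\label{sec:two}

\subsection{Quantum kinetic equations (QKEs)}
Let $\bF=e\mathbf E$, $\dot\bp=\bF$, and $\omega=\sqrt{m^2+\bp^2}$ with $m>0$.
In the conventions of Ref.~\cite{JLL}, the QKEs of Ref.~\cite{AKK} are
\begin{equation}\label{eq:qke}
\begin{aligned}
\dot f&=-4\bx_2\cdot\bm\mu, &
\dot{\bl}&=2\bx_1\times\bl-2\bx_2\times\bm\nu,\\
\dot{\bm\mu}&=2\bx_1\times\bm\mu+(f-1)\bx_2+2\omega\bm\nu,\qquad &
\dot{\bm\nu}&=2\bx_1\times\bm\nu-2\bx_2\times\bl-2\omega\bm\mu,
\end{aligned}
\end{equation}
with vanishing initial data and
\begin{equation}
\bx_1=\frac{\bp\times\bF}{2\omega(\omega+m)},\qquad
\bx_2=\frac{(\bp\cdot\bF)\bp}{2\omega^2(\omega+m)}-\frac{\bF}{2\omega}.
\end{equation}
For a rest-frame spin axis $\mathbf s$, the final distributions and densities are \cite{JLL}
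\begin{equation}\label{eq:obs}
f_s^\pm=\tfrac12f\pm\mathbf s\cdot\bl,\qquad
N_s^\pm=\tfrac12N\pm\mathbf s\cdot\mathbf N,\qquad
(N,\mathbf N)=\int\frac{d^3q}{(2\pi)^3}\,(f,\bl),
\end{equation}
where $\bq$ is the canonical momentum.
The spin asymmetry degree is $\kappa_N=2|\mathbf N|/N$.

\subsection{Five-component form}
Put $b=(\bp,m)\in\mathbb R^4$ and $\hat b=b/\omega$, and add a fifth unit vector $e_5$.
Three-vectors are embedded with zero fourth and fifth components.
With $X\wedge Y=XY^{T}-YX^{T}$, consider the rotation
\begin{equation}\label{eq:five}
\dot X=\mathcal AX,\qquad \mathcal A=2\,b\wedge e_5 .
\end{equation}
Its relation to the Dirac equation is the standard isomorphism ${\rm Spin}(5)\simeq{\rm Sp}(2)$, but we check the relation to the QKEs directly.
Use the orthonormal moving frame formed by
\begin{equation}
\mathsf e_j=\Big(\mathbf e_j-\frac{p_j\bp}{\omega(\omega+m)},\,-\frac{p_j}{\omega}\Big)\quad(j=1,2,3),\qquad \hat b,\qquad e_5 .
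\end{equation}
A vector $w=(\mathbf w,w_4)\perp b$ has the components $\mathbf w-w_4\bp/(\omega+m)$ in this frame.
Since $\mathsf e_j\cdot d\hat b/dt=-2\xi_{2j}$ and $\mathsf e_k\cdot\dot{\mathsf e}_j=(p_kF_j-p_jF_k)/[\omega(\omega+m)]$, the components $(\mathbf x,x_4,x_5)$ of $X$ obey
\begin{equation}\label{eq:frame}
\dot{\mathbf x}=2\bx_1\times\mathbf x+2\bx_2x_4,\qquad
\dot x_4=2\omega x_5-2\bx_2\cdot\mathbf x,\qquad
\dot x_5=-2\omega x_4 .
\end{equation}
Let $X,Y$ be orthonormal solutions with $X\wedge Y\to\hat b\wedge e_5$ as $t\to-\infty$.
Differentiation shows that Eq.~(\ref{eq:qke}) and its initial conditions are satisfied by
\begin{equation}\label{eq:plucker}
1-f=x_4y_5-x_5y_4,\quad
\bl=\tfrac12\mathbf x\times\mathbf y,\quad
\bm\mu=\tfrac12(x_5\mathbf y-y_5\mathbf x),\quad
\bm\nu=\tfrac12(y_4\mathbf x-x_4\mathbf y).
\end{equation}
In particular, $0\le f\le2$ and $|\bl|\le\frac12$.

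Let $\Win=X\wedge Y$, and let $\Wout$ be the solution of $\dot W=[\mathcal A,W]$ that approaches $\hat b\wedge e_5$ as $t\to+\infty$.
We call the planes they describe the in-plane and the out-plane.
The matrix $S=1+(\Wout)^2$ projects onto the complement of the out-plane, and $B=S\Win S$ is again a solution.
With $\langle W,W'\rangle=\frac12{\rm tr}\,W^TW'$ and the associated norm, the final values satisfy
\begin{equation}\label{eq:inv}
1-f=\langle\Win,\Wout\rangle,\qquad |\bl|=\tfrac12\|B\|,\qquad B(+\infty)=\mathbf x\wedge\mathbf y .
\end{equation}
The first two expressions can be evaluated at any time.

These definitions make sense for other paths $b(t)$ in $\mathbb R^4$.
For a straight line $b=b_0+\bF t$ with $b_0\perp\bF$, Eq.~(\ref{eq:five}) rotates only the space spanned by $b_0,\bF,e_5$.
There it is the Bloch equation of the Landau-Zener problem, so that \cite{Zener,Nikishov}
\begin{equation}\label{eq:LZ}
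f=2\exp(-\pi|b_0|^2/|\bF|),\qquad B=0 .
\end{equation}

\subsection{Planar fields}
Suppose that $F_z\equiv0$, and put $M_z=\sqrt{m^2+q_z^2}$.
The constant vector $w_*=(m\mathbf e_z,-q_z)/M_z$ is orthogonal to $b(t)$ at all times.
It therefore solves Eq.~(\ref{eq:five}) and stays orthogonal to $X$ and $Y$.
Equation~(\ref{eq:plucker}) then gives, exactly and for any frequency,
\begin{equation}\label{eq:axis}
\bl=D\,\mathbf s_*,\qquad
\mathbf s_*=\frac1{M_z}\Big(m\mathbf e_z+\frac{q_z\bp}{\omega+m}\Big),\qquad|\mathbf s_*|=1,
\end{equation}
with a scalar $D(\bq)$.
This is the two-sector decoupling of Refs.~\cite{SX,BS}, expressed in terms of the rest-frame spin.

\subsection{Two adiabatic estimates}
Both estimates are standard \cite{Nenciu,Kato}. We need them with explicit dependence on $\omega$.

\begin{lemma}\label{le:one}
There are matrices $W_0=\hat b\wedge e_5,W_1,W_2,\dots$, where $W_j$ depends only on $b$ and its first $j$ derivatives at the same time, with the following property.
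For any solution $W$, the quantity $\|W-\sum_{j\le n}W_j\|$ changes over an interval by at most $\int\|\dot W_n\|dt$.
For $n\ge1$,
\begin{equation}\label{eq:Wn}
\|\dot W_n\|\le C_n\sum_{n_1+\dots+n_r=n+1}\omega^{-n-r}\,|b^{(n_1)}|\cdots|b^{(n_r)}|,\qquad n_i\ge1 ,
\end{equation}
and $\|W_n\|$ obeys the same bound with $n_1+\dots+n_r=n$.
\end{lemma}

\noindent\textit{Proof.}
The Hermitian matrix $i\mathcal A$ has the simple eigenvalue $2\omega$, with gap $2\omega$ and eigenvector $z_0=(\hat b-ie_5)/\sqrt2$.
Put $\Pi_0=z_0z_0^\dagger$.
By Ref.~\cite{Nenciu}, the equations $[\mathcal A,\Pi_j]=\dot\Pi_{j-1}$ and $\Pi_j=\sum_{l=0}^j\Pi_l\Pi_{j-l}$ have a unique recursive solution.
The first fixes the off-diagonal blocks of $\Pi_j$, and the second fixes the diagonal blocks.
By induction, $\Pi_j$ is a sum of terms multilinear in $b^{(n_1)},\dots,b^{(n_r)}$ with $\sum n_i=j$, whose coefficients are smooth and homogeneous of degree $-j-r$ in $b$.
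Take $W_j=2\,{\rm Im}\,\Pi_j$.
The difference $W-\sum_{j\le n}W_j$ then obeys the norm-preserving equation with source $-\dot W_n$. $\square$

We will use the following \textit{comparison principle}.
Suppose that two paths coincide near $[-T,T]$ and that $\int_{|t|\ge T}\|\dot W_n\|dt\le\eta$ for both.
Then their matrices $\Win$ and $\Wout$ agree on $[-T,T]$ to within $2\eta$.
Indeed, both $\Win(-T)$ are within $\eta$ of the same local expression, and the same holds for both $\Wout(T)$.

\begin{lemma}\label{le:two}
Deleting $\bx_2$ from Eq.~(\ref{eq:frame}) changes the propagator over an interval $J$ by at most $C\Delta_J$, where
\begin{equation}
\Delta_J=\sup_J\frac{|\dot b|}{\omega^2}+\int_J\Big(\frac{|\ddot b|}{\omega^2}+\frac{|\dot b|^2}{\omega^3}\Big)dt .
\end{equation}
\end{lemma}

\noindent\textit{Proof.}
Work in the moving frame, with fourth basis vector $e_4$.
Let $\mathcal U$ and $\mathcal U_0$ be the propagators with and without the term $2\bx_2\wedge e_4$, and put $G=\bx_2\wedge e_5/\omega$.
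Since $[2\omega\,e_4\wedge e_5,G]=2\bx_2\wedge e_4$, this term cancels in the derivative of $\mathcal U_0^{-1}(1+G)\mathcal U$.
What remains is bounded by $\|\dot G\|+C(|\bx_1|+|\bx_2|)\|G\|$.
Now use $|\bx_{1,2}|\le|\dot b|/\omega$ and $\|\dot G\|\le C(|\ddot b|/\omega^2+|\dot b|^2/\omega^3)$, and integrate. $\square$

Without $\bx_2$, the vector $z_0$ only acquires the phase $\exp(-2i\int\omega\,dt)$, and $\mathbf x$ undergoes Thomas precession with angular velocity $2\bx_1$.
In $\mathbb R^4$ this precession is the parallel transport $\dot w=-(w\cdot\dot b)\,b/\omega^2$.

\section{SPIN-RESOLVED MOMENTUM DISTRIBUTIONS IN THE TUNNELING LIMIT}
\label{sec:three}

\subsection{External field and main results}
Write $e\mathbf E=\bF(\tau)=F(\tau)\bu(\tau)$ with $\tau=\Omega t$ and $|\bu|=1$. A prime on $\bF$, $F$, $\bu$, or $\theta$ denotes $d/d\tau$.
The kinetic momentum is $\bp=\bq+\br(\tau)/\Omega$, where $\br(\tau)=\int_0^\tau\bF$.
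Let $F_0=\max F$.
We keep the profile $\bF/F_0$ fixed and take the limit
\begin{equation}\label{eq:limit}
\Omega/\sqrt{F_0}\to0,\qquad m/\sqrt{F_0}\to\text{a finite value, possibly zero}.
\end{equation}
This includes $\Omega\to0$ at any fixed field strength, and $E\to\infty$ at any fixed frequency.
With $\langle\tau\rangle=1+|\tau|$, the profile must satisfy two conditions.

(H1) $\bF$ is smooth and nowhere zero. $F$ is monotonic for large $|\tau|$, $F\le CF_0e^{-c|\tau|}$, and $|\bF^{(n)}|\le C_n\langle\tau\rangle^{C_n}F$ for all $n$.

(H2) The curve $\br$ has finitely many self-intersections. Each is a double point $\br(\tau_1)=\br(\tau_2)$ with nonparallel tangents. Moreover,
\begin{equation}\label{eq:H2}
|\br(\tau')-\br(\tau)|\ge c\,\langle\tau\rangle^{-C}F(\tau)\min(1,d),
\end{equation}
where $d$ is the distance from $(\tau,\tau')$ to the union of the diagonal and the pairs $(\tau_1,\tau_2)$, $(\tau_2,\tau_1)$.

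Condition (H2) excludes fields that drive the momentum along the same arc twice.
Both conditions are verified for Gaussian pulses in Sec.~\ref{sec:four}.

A particle created at $\tau$ with transverse momentum $\bk\perp\bu(\tau)$ has
\begin{equation}\label{eq:qk}
\bq=\bk-\br(\tau)/\Omega .
\end{equation}
We put $M^2=m^2+\bk^2$ and $P=\exp[-\pi M^2/F(\tau)]$.
Let $\mathcal R(\tau)$ be the rotation accumulated, as $\tau'$ runs from $\tau$ to $\infty$, with angular velocity
\begin{equation}\label{eq:thomas}
\frac{\Delta\br\times\bF(\tau')}{|\Delta\br|^2},\qquad \Delta\br=\br(\tau')-\br(\tau).
\end{equation}
This is ultrarelativistic Thomas precession. It carries $\bu(\tau)$ into the direction of the final momentum.

\begin{theorem}\label{th:one}
Assume (H1) and (H2), and take the limit (\ref{eq:limit}).
For fixed $\bk/\sqrt{F_0}$ and fixed $\tau$ not belonging to a double point, $f=2P+o(1)$ and
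\begin{equation}\label{eq:main1}
f_s^+-f_s^-=\frac{\pi\Omega}{F}\,P\;\mathbf s\cdot\mathcal R(\tau)\big[(m\bu-\bk)\times\bu'\big]+o\big(\Omega/\sqrt{F_0}\big).
\end{equation}
The total density has its LCFA value, and the spin density has a limit independent of $\Omega$:
\begin{align}
N&=\frac{1+o(1)}{4\pi^3\Omega}\int F^2e^{-\pi m^2/F}\,d\tau,\label{eq:N}\\
\mathbf N&=\frac{m}{16\pi^2}\int F\,e^{-\pi m^2/F}\,\mathcal R(\tau)\big[\bu\times\bu'\big]\,d\tau+o\big(F_0^{3/2}\big).\label{eq:main2}
\end{align}
\end{theorem}

\begin{theorem}\label{th:two}
Suppose in addition that $\bu=(\cos\theta,\sin\theta,0)$, and let $p_\infty(\tau)=|\br(\infty)-\br(\tau)|/\Omega$. Then
\begin{equation}\label{eq:main3}
N_z=\frac1{16\pi^2}\int F\,e^{-\pi m^2/F}\Big(m+\frac{F}{2\pi p_\infty}\Big)\theta'\,d\tau+o\big(F_0(m+\Omega)\big).
\end{equation}
\end{theorem}

For planar fields $N_x=N_y=0$ by reflection symmetry \cite{JLL}.
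The error in Eq.~(\ref{eq:main3}) is much smaller than that in Eq.~(\ref{eq:main2}) when $F_0\gg m^2$.
The rest of this section proves the two theorems.

\subsection{Decomposition of momentum space}
\label{sec:dec}
Choose units with $F_0=1$, and put $L=\Omega^{-\delta}$ with a small fixed $\delta>0$.
Exponents written as $L^C$ do not depend on $\delta$, so we may assume $\Omega^{1/4}L^C\to0$.
Where $F\ge\Omega^2$, (H1) gives $|\tau|=O(\ln L)$, so powers of $\langle\tau\rangle$ are smaller than any positive power of $L$.
An error is called \textit{negligible} if it can be made smaller than any power of $\Omega$ by raising $n$ in Lemma~\ref{le:one}.

Call a time \textit{critical} for $\bq$ if $\omega<L(\sqrt F+\Omega)$.
At noncritical times, Eq.~(\ref{eq:Wn}) and $|b^{(j)}|\le C_j\langle\tau\rangle^{C_j}\Omega^{j-1}F$ give
\begin{equation}\label{eq:noncrit}
\|\dot W_n\|\le C_n\langle\tau\rangle^{C_n}\sqrt F\,\Big(\frac{\sqrt F+\Omega}{\omega}\Big)^{n+1}.
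\end{equation}
The integral over all noncritical times is $O(\Omega^{-1}L^{-n-1})$, which is negligible.
We distinguish four classes of momenta.

\textit{(i) No critical time.}
Here $f$ and $|\bl|$ are bounded by $\|\Win-\Wout\|$, which is negligible.
For $|\bq|\ge C/\Omega$ we have $\omega\ge|\bq|/2$ in Eq.~(\ref{eq:noncrit}), so the integral over this whole class is also negligible.

\textit{(ii) A critical time with $F<\Omega^{3/2}$.}
Then $\bq$ lies within $2L\Omega^{3/4}$ of one of the two end arcs of the curve $-\br/\Omega$ on which $F<\Omega^{3/2}$.
By (H1), these arcs have length $O(\Omega^{1/2}L)$.
The class has volume $O(\Omega^2L^3)$, and so it contributes $o(\Omega)$ to $N$ and $\mathbf N$.

\textit{(iii) Double points.}
Let $\mathcal D$ be the union of the balls $|\bq+\br(\tau_1)/\Omega|\le L^4$. It is treated in Sec.~\ref{sec:double}.

\textit{(iv) All other momenta.}
Let $\mathcal G$ be the set of $(\tau,\bk)$ with $F\ge\Omega^{3/2}/2$, $M\le3L\sqrt F$, and $\bq\notin\mathcal D$.
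On $\mathcal G$ put
\begin{equation}
\epsilon=\Omega/\sqrt F=O(\Omega^{1/4}),\qquad T=L^3/\sqrt F,\qquad t_0=\tau/\Omega .
\end{equation}
Every momentum of class (iv) is represented in $\mathcal G$ through Eq.~(\ref{eq:qk}).
To see this, take a critical time, at which $\omega<2L\sqrt F$.
Within a time $3L^3/\sqrt F$ of it, $\bF$ changes by a relative amount $o(1)$, and $d^2(\omega^2)/dt^2=2F^2[1+o(1)]$.
Hence $\omega$ has a unique minimum there. At this minimum $\bp\perp\bF$, and the inequalities defining $\mathcal G$ hold.

For $(\tau,\bk)\in\mathcal G$, the condition $\bq\notin\mathcal D$ keeps $\tau$ at least $\Omega T$ away from every double-point time.
Let $|t'-t_0|\ge T$, and apply Eq.~(\ref{eq:H2}) at whichever of the two times has the larger field $\bar F$.
Since $d\ge\Omega T/2$, we get
\begin{equation}
\omega(t')\ge|\Delta\br|/\Omega-|\bk|\ge L^2\sqrt{\bar F}.
\end{equation}
Thus all times outside the window $|t-t_0|<T$ are noncritical.
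Together with the convexity of $\omega^2$ inside the window, this also shows that the map (\ref{eq:qk}) is injective on $\mathcal G$.
Its Jacobian is
\begin{equation}\label{eq:jac}
d^3q=\Big(\frac F\Omega+\bk\cdot\bu'\Big)d\tau\,d^2k=\frac F\Omega\,[1+O(\epsilon L^2)]\,d\tau\,d^2k .
\end{equation}
The overlap of its image with classes (i) and (ii) is harmless, since those were bounded in absolute value.

\subsection{A single crossing}
\label{sec:single}
Fix $(\tau,\bk)\in\mathcal G$.
Shift $t_0$ to zero and rescale so that $F(\tau)=1$. Then $T=L^3$ and $M\le3L$.
With $b_0=(\bk,m)$ and $\mathbf h=\bF'/F$, we have for $|t|\le3T$
\begin{equation}\label{eq:taylor}
b=b^{\rm lin}+\tfrac12\epsilon t^2\mathbf h+O(\epsilon^2L|t|^3),\qquad b^{\rm lin}=b_0+t\bu,\qquad|\mathbf h|\le L .
\end{equation}
Take a smooth cutoff $\chi$ equal to one on $[-2,2]$ and supported in $[-3,3]$, and define
\begin{equation}\label{eq:cut}
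\tilde b=b^{\rm lin}+\chi(t/T)\,(b-b^{\rm lin}).
\end{equation}
For $|t|\ge T$, this path has bounded derivatives and $|\tilde b|\ge|t|/2$.
Thus $\|\dot W_n\|\le C_n|t|^{-n-1}$ there.
By the comparison principle, we may compute $f$ and $B(T)$ on $\tilde b$ with negligible error.

The propagators of $\tilde b$ and $b^{\rm lin}$ differ by at most $C\int|\tilde b-b^{\rm lin}|dt=O(\epsilon L^{10})$.
Equation~(\ref{eq:LZ}) therefore gives
\begin{equation}\label{eq:floc}
f=2P+O(\epsilon L^C).
\end{equation}

To find $B$, let $\mathcal E$ be the space spanned by the right-handed triple $(\hat b_0,\bu,e_5)$, where $\hat b_0=b_0/M$.
For the straight line, let $X,Y\in\mathcal E$ span the in-plane.
Let $V\in\mathcal E$ be the unit solution normal to the out-plane, with $V\to\hat b_0$ as $t\to+\infty$.
Then $1-f=V\cdot(X\times Y)$ on the straight line.
Introduce the solution
\begin{equation}
U=(V\cdot X)\,Y-(V\cdot Y)\,X .
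\end{equation}
For $t\ge3T$, the range of $S$ is spanned by $V$ and the constant vectors $w\perp\mathcal E$.
The perturbed solutions obey $d(w\cdot\tilde X)/dt=2(w\cdot\tilde b)\tilde X_5$, and similarly for $\tilde Y$.
Hence the component of $B$ between two such constant vectors is $O(\epsilon^2L^C)$, while
\begin{equation}\label{eq:VBw}
V^TBw=\epsilon\,(w\cdot\mathbf h)\int\chi(t/T)\,t^2U_5\,dt+O(\epsilon^2L^C).
\end{equation}
Equation~(\ref{eq:five}) gives $\bu\cdot\dot U=2tU_5$. Integrating by parts,
\begin{equation}\label{eq:parts}
\int\chi(t/T)\,t^2U_5\,dt=-\frac12\int\psi\,\bu\cdot U\,dt,\qquad\psi=\frac d{dt}\big[t\chi(t/T)\big].
\end{equation}
This step is an infinitesimal form of the untwisting in Ref.~\cite{TWO}.

We evaluate the last integral by computing $f$ on the path $b^{\rm lin}+\epsilon\psi\hat b_0$ in two ways.
First, $\psi=1$ for $|t|\le2T$, so the comparison principle gives $f=2\exp[-\pi(M+\epsilon)^2]$ with negligible error.
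Second, the perturbation of $\mathcal A$ acts on $\mathcal E$ as the cross product with $2\epsilon\psi\bu$.
To first order, it changes $1-f$ by
\begin{equation}
2\epsilon\int\psi\,V\cdot[\bu\times(X\times Y)]\,dt=2\epsilon\int\psi\,\bu\cdot U\,dt,
\end{equation}
with a remainder $O(\epsilon^2T^2)$.
Equating the two results gives $\int\psi\,\bu\cdot U\,dt=2\pi MP+O(\epsilon T^2)$.

Insert this into Eqs.~(\ref{eq:parts}) and (\ref{eq:VBw}), and propagate back from $3T$ to $T$, which adds only a second-order error.
If $\mathbf h_\perp$ denotes the part of $\mathbf h$ orthogonal to $\mathcal E$, then
\begin{equation}\label{eq:BT}
B(T)=-\pi\epsilon MP\;V(T)\wedge\mathbf h_\perp+O(\epsilon^2L^C).
\end{equation}
Here $M\hat b_0\wedge\mathbf h_\perp=b_0\wedge\bu'$, and $V(T)=\hat b_0+O(1/L)$ by Lemma~\ref{le:one}.
Restoring $F$ and using Eq.~(\ref{eq:inv}), we obtain uniformly on $\mathcal G$
\begin{equation}\label{eq:norm}
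|\bl|=\frac{\pi\Omega}{2F}\,P\,\|b_0\wedge\bu'\|+O(\epsilon^2L^C).
\end{equation}

It remains to find the direction of $\bl$.
Now hold $(\tau,\bk)$ fixed, with $\tau$ not a double-point time.
At $t_0+T$ we have $\hat b=\bu+o(1)$, so in the moving frame
\begin{equation}
B=\frac{\pi\Omega}{F}\,P\,(m\bu-\bk)\wedge\bu'+o(\Omega).
\end{equation}
At later times $\omega\ge c\min(t-t_0,1/\Omega)$, and so $\Delta_J\to0$ for $J=[t_0+T,\infty)$.
By Lemma~\ref{le:two}, $B$ is subsequently changed only by Thomas precession, up to a relative error $o(1)$.
Per unit $\tau'$, the angular velocity is
\begin{equation}
\frac{2\bx_1}{\Omega}=\frac{(\Delta\br+\Omega\bk)\times\bF(\tau')}{\Omega\omega\,(\Omega\omega+\Omega m)} .
\end{equation}
On $J$ we have $\Omega\omega\ge|\Delta\br|/2$, and $\Omega\omega\to|\Delta\br|$.
The term containing $\bk$ has integral $O(1/T)$.
The other term converges in $L^1(d\tau')$ to Eq.~(\ref{eq:thomas}) by dominated convergence, because $\Delta\br\times\bF=O((\tau'-\tau)^2)$ near $\tau'=\tau$.
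The rotation therefore converges to $\mathcal R(\tau)$, which proves Eq.~(\ref{eq:main1}).

\subsection{Two crossings}
\label{sec:double}
Near a double point with $\tau_1<\tau_2$, write $\bq=\bk-\br(\tau_1)/\Omega$, where $\bk$ is now any vector with $|\bk|\le L^4$.
Put $t_j=\tau_j/\Omega$ and $T=L^5$.
By (H2), all times outside the two windows $|t-t_j|<T$ are noncritical.
In window $j$, use the comparison path (\ref{eq:cut}) built on the line $(\bk+\bF(\tau_j)(t-t_j),m)$.
Let $M_j$ be the distance of this line from the origin, and put $P_j=\exp[-\pi M_j^2/F(\tau_j)]$.
Since the two field directions are not parallel, $P_1P_2\le e^{-c\bk^2}$.

Let $Z^{\rm in}=(X-iY)/\sqrt2$ for the true path.
Let $Z$ be the analogous vector for the out-plane of the first comparison path, continued as a solution of the true equation.
By Lemma~\ref{le:one}, its plane agrees with the in-plane of the second comparison path up to a negligible error.
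Up to $O(\Omega L^C)$, each window acts as a straight line and rotates only a three-dimensional space.
To this accuracy,
\begin{equation}
Z^{\rm in}=a_+Z+a_-\bar Z+a_0V_1,\qquad V_3=\gamma\bar Z+\bar\gamma Z+\gamma_0V_2 .
\end{equation}
Here $V_1$ and $V_2$ are real unit solutions orthogonal to $Z$, and $\gamma_0$ is real.
The range of $S$ is spanned by the unit solution $V_3$ and the solutions orthogonal to $Z,\bar Z,V_2$.
Equation~(\ref{eq:LZ}) gives $|a_0|^2=2P_1(1-P_1)$ and $|\gamma|^2=2P_2(1-P_2)$.

Let $\vartheta$ be the angle between $V_1$ and $V_2$, and put $V_1^\perp=V_1-\cos\vartheta\,V_2$. Then
\begin{equation}
SZ^{\rm in}=(\gamma a_++\bar\gamma a_-+\gamma_0a_0\cos\vartheta)\,V_3+a_0V_1^\perp .
\end{equation}
The term $\gamma_0a_0\cos\vartheta$ has the same phase as $a_0$, so it drops out of $\bl=\frac12\mathbf x\times\mathbf y$. We are left with
\begin{equation}\label{eq:two}
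\bl={\rm Im}\big[\bar a_0(\gamma a_++\bar\gamma a_-)\big]\,\mathbf v+O(\Omega L^C),
\end{equation}
where $\mathbf v$ is the cross product of the final values of $V_3$ and $V_1^\perp$, and $|\mathbf v|=\sin\vartheta$.
In particular,
\begin{equation}\label{eq:twobound}
|\bl|\le CM_1M_2\,e^{-c\bk^2}\sin\vartheta+O(\Omega L^C).
\end{equation}

Now fix $\bk$ parallel to neither field direction, and put $\Phi=\int_{t_1}^{t_2}\omega\,dt$.
Choose phases so that $Z^{\rm in}$ before the first window, and $Z$ after it, approach $z_0\exp(-2i\int_{t_1}^t\omega)$.
Then $a_\pm$, $a_0$, $\gamma e^{2i\Phi}$, and $\mathbf v$ have limits as $\Omega\to0$.
Indeed, for fixed $T_0$ the propagators over $|t-t_j|\le T_0$ converge to those of the straight lines.
On the rest of each window, $\Delta_J$ and the precession angle are $O(1/T_0)+o(1)$.
Between and after the windows, the Thomas rotations converge as in Sec.~\ref{sec:single}.
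Letting $T_0\to\infty$ proves the claim. Consequently,
\begin{equation}\label{eq:osc}
\bl={\rm Im}\big[\mathbf G(\bk)e^{-2i\Phi}\big]+o(1),
\end{equation}
where $\mathbf G$ is independent of $\Omega$ and bounded by a Gaussian.

For a unit vector $\mathbf n\perp\bu(\tau_1)$, and uniformly on bounded sets of $\bk$,
\begin{equation}
(\mathbf n\cdot\nabla_{\bk})^2\Phi=\int_{t_1}^{t_2}\frac{\omega^2-(\mathbf n\cdot\bp)^2}{\omega^3}\,dt\ge c\ln\frac1\Omega .
\end{equation}
This holds because the integrand is nonnegative and exceeds $c/(t-t_1)$ for $C\le t-t_1\le c/\Omega$.
Van der Corput's lemma \cite{Stein} bounds a one-dimensional integral $\int\varphi\,e^{i\phi}$ with $|\phi''|\ge\Lambda$ by $C\Lambda^{-1/2}(\sup|\varphi|+\int|\varphi'|)$.
Hence $\int\varphi\,e^{-2i\Phi}d^3k\to0$ for smooth compactly supported $\varphi$, and by density for every integrable $\varphi$.
Equations~(\ref{eq:twobound}) and (\ref{eq:osc}) now give, by dominated convergence,
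\begin{equation}\label{eq:Dzero}
\int_{\mathcal D}\bl\,d^3q\to0 .
\end{equation}

\subsection{Integration over momenta}
\textit{Proof of Theorem~\ref{th:one}.}
The pointwise statements were proved in Sec.~\ref{sec:single}.
With the measure (\ref{eq:jac}), the error in Eq.~(\ref{eq:floc}) contributes $O(L^C)$ to $N$, and so does $\mathcal D$.
Since $\int P\,d^2k=Fe^{-\pi m^2/F}$, Eq.~(\ref{eq:N}) follows.

The error in Eq.~(\ref{eq:norm}) contributes $O(\Omega L^C)$ to $\mathbf N$.
The main term, multiplied by $F/\Omega$, is bounded by $C\sqrt F\,|\bu'|\,e^{-\bk^2/F}$, which is integrable by (H1).
We may therefore integrate Eq.~(\ref{eq:main1}) by dominated convergence.
Its term linear in $\bk$ integrates to zero.
Together with Eq.~(\ref{eq:Dzero}), this gives Eq.~(\ref{eq:main2}). $\square$

\medskip
\textit{Proof of Theorem~\ref{th:two}.}
Classes (i) and (ii) contribute $o(\Omega)$.
Elsewhere we use the exact relation (\ref{eq:axis}) at the final time:
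\begin{equation}\label{eq:weight}
\lambda_z=\frac D{M_z}\Big(m+\frac{q_z^2}{\omega+m}\Big).
\end{equation}
Equation~(\ref{eq:H2}) gives $p_\infty\ge c\langle\tau\rangle^{-C}F/\Omega$.
The final energy is therefore $\omega=p_\infty[1+o(1)]$, uniformly on $\mathcal G$ and on $\mathcal D$.
We also have
\begin{equation}\label{eq:log}
\int_{|q_z|\le L^4}\frac{m\,dq_z}{M_z}\le C(m+\Omega)\ln\frac1\Omega,\qquad\frac{q_z^2}{M_z}\le|q_z| .
\end{equation}
By passing to subsequences, we may assume that $m/(m+\Omega)$ converges.

On $\mathcal G$ we have $\|b_0\wedge\bu'\|=M_z|\theta'|$ and $(m\bu-\bk)\times\bu'=\theta'(m\mathbf e_z+q_z\bu)$.
The rotation $\mathcal R$ is about the $z$-axis, so Eq.~(\ref{eq:main1}) gives
\begin{equation}\label{eq:D}
D=\frac{\pi\Omega\theta'}{2F}\,M_zP+o(\Omega)
\end{equation}
pointwise for $q_z\ne0$.
By Eq.~(\ref{eq:log}), the error in Eq.~(\ref{eq:norm}) contributes $O(\Omega L^C(m+\Omega))$ to $N_z$.
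The main term of Eq.~(\ref{eq:norm}) bounds the integrand by $C(m+\Omega)\langle\tau\rangle^C(1+q_z^2/F)e^{-\pi\bk^2/F}$.
Dominated convergence applies again.
The mean of $q_z^2$ with weight $P$ is $F/2\pi$, and this gives the integral in Eq.~(\ref{eq:main3}).

On $\mathcal D$, the factor $1/M_z$ in Eq.~(\ref{eq:weight}) requires the additional bound
\begin{equation}\label{eq:angle}
\sin\vartheta\le M_z/M_1+M_z/M_2+O(1/L).
\end{equation}
To prove it, write $b=\bp_\perp+M_z\mathsf m$, where $\bp_\perp=(p_x,p_y,0)$ and $\mathsf m=(q_z\mathbf e_z,m)/M_z$.
At the inner edge of window $j$, $V_j$ equals, up to a sign and $O(1/L)$, the unit vector pointing to the nearest point of line $j$.
Thus $|V_j\cdot\mathsf m|=M_z/M_j+O(1/L)$ there.
By Lemma~\ref{le:two}, $V_1$ is parallel transported between the windows up to $O(1/L)$.
This changes $V_1\cdot\mathsf m$ by at most $\int M_z|\dot b|\omega^{-2}dt=O(1/L)$.
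At $t_2-T$, both vectors are orthogonal to $w_*$, $e_5$, and $\bp_\perp/|\bp_\perp|$ up to $O(1/L)$.
They therefore lie, to this accuracy, in a two-dimensional plane containing $\mathsf m$, and Eq.~(\ref{eq:angle}) follows.

Insert Eq.~(\ref{eq:angle}) into Eq.~(\ref{eq:twobound}).
By Eq.~(\ref{eq:log}), the terms $O(1/L)$ and $O(\Omega L^C)$ contribute $o(m+\Omega)$ to $N_z$.
The remaining part of $\lambda_z/(m+\Omega)$ is bounded by a fixed Gaussian.
For $q_z\neq0$, the quantity $\lambda_z/(m+\Omega)$ also has the oscillating form (\ref{eq:osc}).
Its integral tends to zero by the argument that gave Eq.~(\ref{eq:Dzero}). $\square$

\section{RESULTS AND ANALYSIS FOR A ROTATING PULSE}
\label{sec:four}
Consider the field of Ref.~\cite{JLL}, with peak strength $E$:
\begin{equation}\label{eq:pulse}
\mathbf E=E\,g(\tau)\,(\cos\tau,\sin\tau,0),\qquad g=e^{-\tau^2/\sigma^2}.
\end{equation}
Condition (H1) is immediate. We show that (H2) holds for all but countably many $\sigma$.

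Regard the polarization plane as the complex plane.
Up to a translation and a scale, $\br$ is then ${\rm erf}(y-i\sigma/2)$ with $y=\tau/\sigma$.
Its two endpoints are distinct.
An endpoint lies on the curve only if ${\rm erf}(y-i\sigma/2)=\pm1$ for some $y$, which excludes countably many $\sigma$.
The curvature is proportional to $1/g$ and is strictly monotonic on each half of the curve.
By the Tait-Kneser theorem \cite{GTT}, an arc with strictly monotonic nonzero curvature does not intersect itself.
Hence there are no triple points.

Self-intersections are the zeros of $H={\rm erf}(y_1-i\sigma/2)-{\rm erf}(y_2-i\sigma/2)$ with $y_1\ne y_2$.
With $v_j={\rm erf}'(y_j-i\sigma/2)\ne0$, the derivatives of $H$ in $(y_1,y_2,\sigma)$ are $v_1$, $-v_2$, and $-i(v_1-v_2)/2$.
They span the plane unless $v_1=v_2$.
Where $v_1\ne v_2$, the zeros thus form a real-analytic curve.
Tangential intersections are the critical points of $\sigma$ on this curve, and they give countably many critical values.
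A zero with $v_1=v_2$ requires $\tau_1=-\tau_2=j\pi$ for a nonzero integer $j$, together with $\int_0^{|j|\pi}g\cos\tau\,d\tau=0$.
This integral is analytic in $\sigma$ and positive for small $\sigma$, so it too has countably many zeros.

Finally, for large $\tau$ and $\Delta>0$,
\begin{equation}
\Big|\int_\tau^{\tau+\Delta}g(s)e^{is}ds\Big|\ge\int_0^\Delta g(\tau+s)\cos s\,ds\ge c\,g(\tau)\min(\Delta,1/\tau),
\end{equation}
because the range $s>\pi/2$ is suppressed by $\exp(-\pi\tau/\sigma^2)$.
This proves Eq.~(\ref{eq:H2}) in the tails.
Compactness and transversality give it elsewhere, and they show that the double points are finite in number.
An invertible linear map preserves (H2), so Gaussian pulses of any nonzero ellipticity are covered as well.
Adding a component $E_z\propto g$ gives a nonplanar example for every $\sigma$, since $r_z$ is then strictly monotonic.

\subsection{Spin-resolved momentum distributions}
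By Eq.~(\ref{eq:axis}), the in-plane polarization is proportional to $Dq_z\bp_\perp$ at any frequency.
Wherever $D>0$, this gives the sign pattern found numerically in Ref.~\cite{JLL} for $s_z=0$.

Choosing $\mathbf s$ along the final momentum in Eq.~(\ref{eq:main1}) gives the helicity asymmetry at leading order:
\begin{equation}\label{eq:hel}
\frac{f_h^+-f_h^-}{f}\simeq\frac{\pi\Omega}{2F}\,\bk\cdot(\bu\times\bu').
\end{equation}
For a planar field, let $\Theta\simeq q_z/p_\infty$ be the angle between the final momentum and the polarization plane.
Then $\ln(f_h^+/f_h^-)\simeq a_h\Theta$ with $a_h=\pi\Omega\theta'p_\infty/F$.
In the bulk of a long circular pulse $p_\infty\approx F/\Omega$, so $a_h\approx\pi$ whatever the creation time.
For the tunneling case, this explains the observation of Ref.~\cite{Baksheev} that the ratio is set mainly by the angle.

As a consistency check, take $\theta'=1$ at the peak of the field.
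The maximum over $q_z$ of $f_h^+-f_h^-$, divided by the maximum of $f$, is then $\Omega\sqrt{\pi/(8F)}\,\exp(-1/2)$.
For the strong pulse of Ref.~\cite{Baksheev}, with $F=0.2m^2/\sqrt2$ and $\Omega=0.04m$, this equals $0.040$.
That reference reports an asymmetry of up to about $4\%$.

\subsection{Particle number density}
For any admissible planar field, let $\Omega\to0$ at fixed strength. Theorem~\ref{th:two} gives
\begin{equation}\label{eq:pump}
N_s^+-N_s^-\to s_z\,\frac m{8\pi^2}\oint e|\mathbf E|\,\exp\Big(-\frac{\pi m^2}{e|\mathbf E|}\Big)\,d\theta .
\end{equation}
The number of pairs grows as $1/\Omega$, but the spin excess stays finite.
It depends only on the loop traced by $\mathbf E$, and not on how the loop is traversed in time.

For the pulse (\ref{eq:pulse}), with $E_{\rm cr}=m^2/e$, Eqs.~(\ref{eq:N}) and (\ref{eq:pump}) yield
\begin{equation}\label{eq:slow}
\lim_{\Omega\to0}\frac{\kappa_N}\zeta=\frac\pi2\,K(E),\qquad
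K(E)=\frac{\int g\,\exp[-\pi E_{\rm cr}/(Eg)]\,d\tau}{\int g^2\exp[-\pi E_{\rm cr}/(Eg)]\,d\tau}.
\end{equation}
The function $K$ does not depend on $\sigma$.
It is the mean of $1/g$ with the weight in the denominator, so its derivative with respect to $\pi E_{\rm cr}/E$ is minus the variance of $1/g$.
Hence $K$ increases strictly with $E$, from $1$ at weak fields to $\int g/\int g^2=\sqrt2$ at strong fields.

The fit (\ref{eq:fit}) was made by varying $E$ at fixed $\Omega$.
For $E\to\infty$ at fixed $\Omega$, both terms of Eq.~(\ref{eq:main3}) survive:
\begin{equation}\label{eq:strong}
\lim_{E\to\infty}\frac{\kappa_N}\zeta=\frac\pi{\sqrt2}\Big(1+c_\sigma\frac\Omega{2\pi m}\Big),\qquad
c_\sigma=\frac1{\sqrt\pi\,\sigma}\int\frac{g^2}{\varrho}\,d\tau,\qquad
\varrho(\tau)=\Big|\int_\tau^\infty g(s)e^{is}ds\Big| .
\end{equation}
The fit behaves as $(\pi/2)\zeta^\alpha$ at small $\zeta$.
Equation~(\ref{eq:strong}) shows that the limiting exponent is exactly $\alpha=1$ at every frequency.
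It also shows that the coefficient $\pi/2$ is too small by the factor $\sqrt2\,[1+c_\sigma\Omega/(2\pi m)]$, so $\kappa_N$ is not a function of $\zeta$ alone.

The factor $\sqrt2$ comes from the flanks of the pulse, where the local Keldysh parameter is larger.
The term proportional to $\Omega/m$ comes from the helicity of particles that leave the polarization plane.
For a long pulse $\varrho\approx g$ in the bulk, which suggests $c_\sigma\approx1$. This estimate is not part of the theorems.

\section{CONCLUSIONS AND DISCUSSIONS}
\label{sec:five}
The spin-dependent part of the momentum distribution has been obtained in closed form in the tunneling limit, for any spin axis and for three-component pulses.
A particle leaves the crossing with polarization $\pi\Omega(m\bu-\bk)\times\bu'/(2F)$, which then undergoes Thomas precession.
Interference between two crossings alters the spectrum locally but leaves no net spin at leading order.
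For planar fields, the net spin is the loop integral (\ref{eq:pump}) at low frequency, and it follows Eq.~(\ref{eq:main3}) up to arbitrarily strong fields.
For the circularly polarized Gaussian pulse, Eqs.~(\ref{eq:slow}) and (\ref{eq:strong}) replace the empirical law (\ref{eq:fit}) at small $\zeta$.

These are limit theorems for a prescribed homogeneous field, and no rate of convergence is claimed.
The convergence is not claimed to be uniform in $\sigma$.
In a long pulse, successive turns of the momentum curve lie close together, so the limit may set in only beyond the field strengths used in Ref.~\cite{JLL}.
The regime $\zeta\gtrsim1$, fields that retrace their momentum curve, and spatially inhomogeneous fields are not covered.

\end{document}
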